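# Exact recovery of angular distributions in dileptonic $t\bar tH$ $(H\to b\bar b)$ events at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dileptonic $t\bar tH$ and $t\bar tb\bar b$ events contain two neutrinos and four $b$-jets of unknown origin, and kinematic fits distort their angular distributions in a process-dependent way. We prove that this distortion can be avoided. For narrow top quarks and $W$ bosons with tree-level decays, we construct explicit event weights whose averages return any smooth parton-level distribution in a fiducial region, for every production process. The weights use only the two lepton momenta and the unordered jet momenta. They are exactly unbiased under jet cuts, and their bias can be made arbitrarily small when the leptons are also cut. The accepted events therefore determine the differential cross section and all fifteen top-spin coefficients. We also give a forward-backward asymmetry that measures only spin correlations and keeps 67% of its ideal size without any neutrino information.

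## I. Introduction

The Higgs boson found in 2012 [1] has since been observed together with a top-quark pair [2], a process that gives tree-level access to the top Yukawa coupling. The decay $H\to b\bar b$ has the largest rate. It must be separated from QCD production of $t\bar tb\bar b$, whose modelling is a central difficulty of the present measurements [3].

Amor dos Santos *et al.* [4] proposed angular distributions and asymmetries for this purpose in the dileptonic channel. They found in simulation that signal and background still differ after a kinematic fit. However, the cuts and the fit affect the two processes differently. Their $\ell^+$ asymmetry moves from $-0.157$ to $-0.141$ for the signal and from $-0.137$ to $-0.268$ for the background, so even the sign of the difference changes. They left the combinatorial background for later study.

Current reconstructions either choose among algebraic neutrino solutions [5] or use networks trained on a simulated production process [6]. Two recent works address the resulting model dependence. Grabarczyk and Lester [7] extract spin density matrices in the presence of cuts, but need the parent momenta as input. Closest to our work, Ai *et al.* [8] showed that the information lost with the neutrinos is the null space of the map from the production density matrix to the visible distribution. They found one null direction for $\tau^+\tau^-\to\pi^+\pi^-\nu\bar\nu$, tested an iterative unfolding numerically, and named dileptonic $t\bar t$ as a further application.

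Here we show that the fiducial null space is zero for dileptonic $t\bar t$, $t\bar tH$ and $t\bar tb\bar b$, and we invert the map explicitly. This holds with acceptance cuts, unknown jet assignment and no measurement of the missing energy. To our knowledge neither the uniqueness nor the inversion was known. The finding of Ref. [4], that some differences survive reconstruction, becomes the statement that every fiducial difference can be recovered at its parton-level size.

Several ingredients have precedents. Production-independent lepton weights were introduced for mass measurements by Kawabata *et al.* [9]. Equation (9) below extends the classical inversion of the horospherical Radon transform [10] to a polarised parent. Kernels with vanishing moments and deconvolution are standard in statistics [11]. Wrong pairings are often subtracted approximately by event mixing [12], whereas here they cancel by construction.

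## II. Signal and background at the LHC

Let $\Phi=(p,\bar p,\{q_1,q_2\})$ denote the momenta of the top, the antitop and the two $b$-jets that do not come from top decays. Any further radiation in production is summed over. A production process is specified by a cross section $d\sigma(\Phi)$, polarisations $\mathbf B(\Phi)$ and $\bar{\mathbf B}(\Phi)$, and a spin correlation matrix $C(\Phi)$. We assume only a finite total rate and bounded energies. Signal, background and their mixtures are thus treated together, at any order in the production amplitude.

The decays $t\to bW\to b\ell\nu$ are taken at tree level in the Standard Model, in the narrow-width approximation, with massless $b$ quarks and leptons. The four $b$-jets are recognised as such, but their charges and origins are unknown. As in Ref. [4], we use $m_t=172.5$ GeV and $m_W=80.4$ GeV, with cuts $p_T>20$ GeV and $|\eta|<2.5$.

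Define
$$\rho=\frac{m_W^2}{m_t^2},\qquad z=\frac{2\ell\cdot b}{m_t^2-m_W^2}\in[0,1],\qquad \xi=z+\rho(1-z).$$
In the top rest frame $E_b=m_t(1-\rho)/2$, $E_\ell=m_t\xi/2$ and $\cos\theta_{b\ell}=1-2z/\xi$. A top with polarisation $\mathbf s$ decays according to [13]
$$dP=\frac{6\,\xi(1-z)}{1+2\rho}\,(1+\mathbf s\cdot\hat{\boldsymbol\ell})\,dz\,d\mu , \tag{1}$$
where $d\mu$ is the normalised uniform measure on the orientations of the decay. For an antitop, $\mathbf s\to-\bar{\mathbf s}$. Averaging over the azimuth about the $b$ direction gives
$$dP=\frac{d\Omega_b}{4\pi}\,dz\left[F_0(1-\mathbf s\cdot\hat{\mathbf b})\,6z(1-z)+F_T(1+\mathbf s\cdot\hat{\mathbf b})\,3(1-z)^2\right], \tag{2}$$
with $F_0=1/(1+2\rho)$ and $F_T=1-F_0$.

For the pair, the product of the two spin factors in Eq. (1) is replaced by
$$R_{\alpha\beta}\,(1,\hat{\boldsymbol\ell}^+)_\alpha(1,\hat{\boldsymbol\ell}^-)_\beta\equiv1+\mathbf B\cdot\hat{\boldsymbol\ell}^+-\bar{\mathbf B}\cdot\hat{\boldsymbol\ell}^--\hat{\boldsymbol\ell}^+\!\cdot C\,\hat{\boldsymbol\ell}^- . \tag{3}$$
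The rest frames are reached by pure boosts from the laboratory. After the decays are integrated over, any parton-level observable takes the form
$$\sigma[O]=\int d\sigma(\Phi)\;O(\Phi)\cdot R(\Phi), \tag{4}$$
where $O$ and $R$ are regarded as 16-component vectors.

The fiducial region $V$ is the open set of $\Phi$ with two properties. The jets $q_1,q_2$ pass the cuts, and each top admits a decay with $z=1$ whose $b$ and lepton pass the cuts.

The second property holds at any $p_T$ if the top rapidity satisfies $|y|<2.5$. To see this, emit the $b$ and the lepton back to back in the top frame, normal to the plane of the beam and the top momentum. Both then have $\eta=y$ and $p_T\ge E_b=67.5$ GeV.

## III. Reconstruction of dilepton $t\bar tH$ events with event weights

Angle brackets denote the average over decays at fixed production momenta and spin state. Our main result is the following.

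*Let $O$ be smooth with compact support in $V$. There are smooth bounded weights, depending only on $\ell^+$, $\ell^-$ and the unordered jet momenta, with these properties.*

*(a) If only the jets are cut, there is a weight $w$ that vanishes on rejected events and satisfies*
$$\langle w\rangle=O\cdot R . \tag{5}$$

*(b) If jets and leptons are cut, then for each integer $r\ge1$ and each $0<\epsilon<1/2$ there is a weight $w_\epsilon$ that vanishes on rejected events and satisfies*
$$|\langle w_\epsilon\rangle-O\cdot R|\le c\,\epsilon^{r},\qquad\langle w_\epsilon^2\rangle\le c\,\epsilon^{-6}. \tag{6}$$

*Both statements hold for every spin state and every $\Phi$, inside or outside $V$. The constant $c$ depends on $O$ and $r$, but not on $\epsilon$, $\Phi$ or $R$.*

The sum of the weights, divided by the luminosity, therefore estimates $\sigma[O]$. We first treat one lepton and one candidate jet, and then the full event.

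**One lepton and one jet.** Consider a $W$ boson of momentum $k$ in any spin state. The lepton direction $\mathbf n$ in its rest frame has density
$$\frac1{4\pi}\left(1+\mathbf a\cdot\mathbf n+t_{ij}n_in_j\right),$$
with $t$ traceless and $\langle\mathbf n\rangle=\mathbf a/3$. For a jet $j$ with direction $\hat{\mathbf j}$ in that frame, define
$$\zeta_j(k)=\frac{2k\cdot j}{m_t^2-m_W^2},\qquad z_j=\frac{2\ell\cdot j}{m_t^2-m_W^2}=\zeta_j\,\frac{1-\mathbf n\cdot\hat{\mathbf j}}2 .$$
The true partner of the $W$ has $\zeta_j=1$. By Eq. (2), its $z_j$ has density $6f_0z(1-z)+3f_T(1-z)^2$, where $f_0$ and $f_T$ are the $W$ helicity fractions at the given $b$ direction.

We seek a linear map $T_j$ that turns a smooth compactly supported function $\psi$ of the $W$ momentum into a function of the lepton momentum, such that
$$\langle T_j\psi\rangle=\begin{cases}f_h\,\psi(k)&\text{if $j$ is the true partner,}\\ 0&\text{if $\psi$ vanishes near $k$, for any $j$.}\end{cases} \tag{7}$$
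Here the average is over the $W$ decay alone. We give an exact solution with $h=T$, and a solution with $h=0$ that respects lepton cuts.

**Exact solution.** Let $v$ range over unit future-pointing four-velocities. For smooth compactly supported $\varphi$, set
$$(K\varphi)(\ell)=\frac1{6\pi}\,\frac{d^3}{dE^3}\int\frac{d^3v}{v^0}\,\varphi(v)\,\delta\!\left(\frac{2v\cdot\ell}{m_W}-E\right)\Bigg|_{E=1}. \tag{8}$$
The function $v\mapsto v\cdot\ell$ has no critical points, so $K\varphi$ is smooth. It vanishes outside a compact range of positive lepton energies. We claim that
$$\langle K\varphi\rangle=\left(\varphi+\langle\mathbf n\rangle\cdot\nabla\varphi\right)\big|_{v=k/m_W}, \tag{9}$$
where $\nabla$ acts on the spatial part of $v$ in the $W$ rest frame.

In that frame write $v=(\gamma,\sinh\lambda\;\mathbf m)$, with $\gamma=\cosh\lambda$ and $|\mathbf m|=1$. The delta function fixes $\mathbf m\cdot\mathbf n=(\gamma-E)/\sinh\lambda$. This lies in $[-1,1]$ exactly when $\gamma\ge\gamma_0=(E+1/E)/2$. The density of $x=\mathbf m\cdot\mathbf n$ is
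$$\tfrac12\left[1+(\mathbf a\cdot\mathbf m)\,x+t_{ij}m_im_j\,P_2(x)\right].$$

Now average $\varphi$, $\varphi\,\mathbf a\cdot\mathbf m$ and $\varphi\,t_{ij}m_im_j$ over $\mathbf m$. These projections on spherical harmonics of degree $l=0,1,2$ have parity $(-1)^l$ in $\lambda$ and are $O(\lambda^l)$. They therefore equal $\sinh^l\!\lambda\;g_l(\gamma)$ with $g_l$ smooth. In particular $g_0(1)=\varphi$ and $g_1(1)=\mathbf a\cdot\nabla\varphi/3$, evaluated at $v=k/m_W$. The decay average of the integral in Eq. (8) is then
$$2\pi\int_{\gamma_0}^\infty d\gamma\left[g_0+(\gamma-E)\,g_1+\frac{3(\gamma-E)^2-\gamma^2+1}{2}\,g_2\right].$$

Split this as $\int_1^\infty-\int_1^{\gamma_0}$. The first part is quadratic in $E$ and has no third derivative. In the second put $E=1+\delta$. Then $\gamma_0-1=(\delta^2-\delta^3)/2+O(\delta^4)$, and the integrand is $g_0(1)-\delta\,g_1(1)+O(\delta^2)$. This part contributes
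$$-\pi g_0(1)\,\delta^2+\pi\,[g_0(1)+g_1(1)]\,\delta^3+O(\delta^4),$$
which proves Eq. (9).

Regarding $\psi$ and $\zeta_j$ as functions of $v$, we define
$$T_j\psi=K\left[\,2(1-\zeta_j)\,\psi\,\right]. \tag{10}$$
The second line of Eq. (7) holds because Eq. (9) is local. For the true partner, $1-\zeta_j$ vanishes at $k$ and has gradient $\hat{\mathbf j}$ there. Also $\langle\mathbf n\cdot\hat{\mathbf j}\rangle=\langle1-2z\rangle=f_T/2$. This gives the first line with $h=T$.

**Solution with lepton cuts.** Choose a smooth even function $\omega$, supported in $[-1,1]$, with
$$\int_0^1t^m\,\omega(t)\,dt=\tfrac16\,\delta_{m1},\qquad m=0,\dots,r .$$
A non-negative bump on $(0,1)$ times a suitable polynomial of degree $r$, extended evenly, has this property. Over the whole line, all moments of $\omega$ up to order $r$ then vanish. Define
$$(T_j\psi)(\ell)=\frac1{\epsilon^2}\,\omega\!\left(\frac{1-z_j}\epsilon\right)\psi(k_*),\qquad k_*=\ell+\frac{m_W^2}{2\ell\cdot j}\,j . \tag{11}$$
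We show that Eq. (7) holds with $h=0$, up to $O(\epsilon^r)$.

Let $D(z)$ be the density of $z_j$ weighted with $\psi(k_*)$, so that
$$\langle T_j\psi\rangle=\frac1\epsilon\int\omega(t)\,D(1-\epsilon t)\,dt .$$
It vanishes for $z>\zeta_j$. On $[1/2,\zeta_j]$ it is $1/\zeta_j$ times the azimuthal average of a smooth function on the sphere. It is smooth up to the pole $z=\zeta_j$, because only even powers of the angle to the pole survive the average. Its first $r+1$ derivatives are bounded in terms of finitely many derivatives of $\psi$, uniformly for $k$ and $j\neq0$ in compact sets. At the pole the neutrino is parallel to $j$, so $k_*=k$.

If $\psi$ vanishes near $k$, then $D$ vanishes near $\zeta_j$ and is smooth across it. A Taylor expansion about $z=1$ and the vanishing moments give $\langle T_j\psi\rangle=O(\epsilon^r)$.

If $j$ is the true partner, only $t>0$ contributes. Since $\psi(k_*)\to\psi(k)$ at the pole,
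$$D(1-\epsilon t)=6f_0\,\psi(k)\,\epsilon t+\sum_{m=2}^r d_m(\epsilon t)^m+O(\epsilon^{r+1})$$
for some coefficients $d_m$. The half-line moments give $\langle T_j\psi\rangle=f_0\psi(k)+O(\epsilon^r)$, as required.

Finally, $k_*\cdot j=\ell\cdot j$ implies $\ell=\ell_*(k_*,j)$, where
$$\ell_*(k,j)=k-\frac{m_W^2}{2k\cdot j}\,j .$$
Thus Eq. (11) vanishes for rejected leptons whenever $\psi$ is supported where $\ell_*$ passes the cuts.

**The full event.** We now deal with the unknown jet assignment. The idea is to give no weight to $W$ momenta that would form the top mass with a second jet, and to make up the loss with other decay directions.

Let $U$ be the open set of configurations $(k,\bar k,j_1,j_2,\{j_3,j_4\})$ in which the four jets, $\ell_*(k,j_1)$ and $\ell_*(\bar k,j_2)$ pass the cuts, and
$$\zeta_{j_a}(k)\ne1\quad(a\ne1),\qquad\zeta_{j_a}(\bar k)\ne1\quad(a\ne2). \tag{12}$$
A production point $\Phi$ and two $b$ directions in the top frames define the configuration
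$$X=(p-b,\ \bar p-\bar b,\ b,\ \bar b,\ \{q_1,q_2\}).$$

For $\Phi\in V$, the cuts hold on a non-empty open set of directions. Each condition in Eq. (12) fails only on a set of measure zero, because $(p-b)\cdot j$ is a non-constant affine function of $\hat{\mathbf b}$ for any fixed null $j\ne0$. Hence $X\in U$ for some directions.

By compactness, we can therefore choose a smooth $\chi\ge0$ with compact support in $U$ such that, for each $\Phi$ in the support of $O$, $\chi(X)>0$ for some directions. With $\alpha_0=-1$ and $\alpha_T=+1$, define
$$e=(1,\alpha_h\hat{\mathbf b})\otimes(1,\alpha_h\hat{\bar{\mathbf b}}),\qquad G(\Phi)=F_h^2\int\frac{d\Omega_b\,d\Omega_{\bar b}}{(4\pi)^2}\,\chi(X)\,e\,e^{T}. \tag{13}$$
The sixteen components of $e$ are linearly independent on any open set of directions, so $G$ is positive definite on the support of $O$. Put
$$\Psi=\chi\;e^{T}G^{-1}O . \tag{14}$$
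At a general point of $U$, we evaluate $e$ and $\Phi$ using $b=j_1/\zeta_{j_1}(k)$ and $p=k+b$, and likewise for the antitop. Then $\Psi$ is smooth with compact support in $U$. The event weight is the sum over the twelve assignments,
$$w=\sum_{a\ne a'}\left[(T_{j_a}\otimes T_{j_{a'}})\,\Psi(\,\cdot\,,\,\cdot\,,j_a,j_{a'},\{\text{other jets}\})\right](\ell^+,\ell^-). \tag{15}$$
We use Eq. (10) for statement (a) and Eq. (11) for statement (b). In each case $w$ vanishes on rejected events.

Any $R$ is a linear combination, with bounded coefficients, of sixteen fixed product states. It is therefore enough to compute $\langle w\rangle$ for a product state. At fixed $b$ directions the two $W$ decays are then independent.

In each of the eleven wrong assignments, at least one $W$ has its true partner in another slot. That jet has $\zeta=1$ at the true $W$ momentum. By Eq. (12), $\Psi$ vanishes near this momentum, whatever the value of the other $W$ argument. The term averages to zero by Eq. (7).

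The right assignment averages to $f_h\bar f_h\Psi(X)$. By Eq. (2), $f_h\bar f_h$ times the density of the two $b$ directions is $F_h^2\,(R\cdot e)/(4\pi)^2$. Hence
$$\langle w\rangle=F_h^2\int\frac{d\Omega_b\,d\Omega_{\bar b}}{(4\pi)^2}\,\chi\,(R\cdot e)\,e^TG^{-1}O=R\cdot O ,$$
which proves (a).

For (b), apply the one-lepton estimates first in $\bar k$, to $\Psi$ and its $k$-derivatives, and then in $k$. Each of the twelve terms acquires an error $O(\epsilon^r)$. The error is uniform because $\Psi$ has compact support and the energies are bounded. Each term is also bounded by a constant times $\epsilon^{-4}$. It is non-zero with probability $O(\epsilon^2)$, since the two $z_j$ have bounded densities near 1. This proves Eq. (6) and completes the proof.

With $N$ events, the error on $\sigma[O]$ is $O(N^{-1/2})$ in case (a). In case (b), the choice $\epsilon=N^{-1/(2r+6)}$ gives a total root-mean-square error $O(N^{-r/(2r+6)})$. The exponent approaches $1/2$ as $r$ increases.

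**Detector effects.** A known efficiency, bounded away from zero on the support of $w$, is corrected by dividing by it. Some resolution effects can also be removed exactly. If $t$ is a unit exponential random variable, integration by parts gives
$$\mathbb E\left[(1-a\,\partial_y)\,w(y+at)\right]=w(y).$$
Suppose that the error on a coordinate $y$, such as $\ln p_T$ of a jet, is independent of the event and is a finite sum $\sum_i a_it_i$ of independent terms of this type. Replacing $w$ by $\prod_i(1-a_i\partial_y)\,w$ restores its mean without enlarging its support, at a cost in variance. The $a_i$ may have either sign, so asymmetric tails are allowed.

## IV. Angular distributions

Suppose that two production processes give the same distribution of accepted leptons and unordered jets. Integrating Eq. (6) and letting $\epsilon\to0$ shows that they have the same $\sigma[O]$ for every admissible $O$. Thus *$d\sigma$ is uniquely determined on $V$, and so are $\mathbf B$, $\bar{\mathbf B}$ and $C$, almost everywhere with respect to $d\sigma$.* There is no analogue of the null direction of Ref. [8]. Omitting $q_1,q_2$ from the proof gives the same conclusion for $t\bar t$ production.

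The variables of Ref. [4] are
$$x_Y=\cos\theta^{\bar tH}_H\,\cos\theta^H_Y . \tag{16}$$
Take $H=q_1+q_2$, and use its direction in the $\bar tH$ frame as an axis. The first angle lies between this axis and the $\bar tH$ direction in the $t\bar tH$ frame. The second lies between the axis and the direction of $Y$ in the $H$ frame. We consider the six cases in which $Y$ is a lepton, $W$ or $b$ from a top decay.

These variables are smooth away from the degenerate configurations where a frame or a direction is undefined. Take any smooth function of $x_Y$, and multiply it by a smooth window that avoids these configurations and restricts $\Phi$ to a compact part of $V$. Its decay average is an admissible $O$, so Eq. (15) recovers it. The same weight serves for signal and background. The argument also applies to the mass of $q_1+q_2$, so the combinatorial shoulder seen under the Higgs peak in Ref. [4] cancels on average.

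The parton-level $x_Y$ distributions contain no top-spin correlation. Each involves the decay of only one top, and integrating Eq. (3) over the other decay removes $C$. Moreover, for QCD with a scalar Yukawa coupling, the product of parity and naive time reversal is a symmetry at tree level with zero widths. It fixes all momenta and reverses all spins, so $\mathbf B=\bar{\mathbf B}=0$. The uncut parton-level differences of Ref. [4] therefore come from $d\sigma(\Phi)$ alone.

The matrix $C$ is additional information. It is recovered by Eq. (15), but in two special cases much simpler weights are available.

**Leptons only.** Assume full lepton acceptance and no jet requirement. Let $u=p/m_t$, let $s$ be the polarisation four-vector, and write the laboratory lepton momentum as $\ell=En$ with $n=(1,\mathbf n)$. In the top frame the energy is $E^*=E\,u\cdot n$ and the solid angle is $d\Omega/(u\cdot n)^2$. With $P(E^*)$ the rest-frame spectrum, Eq. (1) becomes
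$$dP=P(E^*)\,dE^*\,\frac{d\Omega}{4\pi}\,\frac{(u-s)\cdot n}{(u\cdot n)^3}.$$
A factor $E^{-3}$ cancels the denominator. Writing $\mu_m=\langle E^{*m}\rangle$, we find
$$\left\langle\frac{(1,-3\mathbf n)}{E^3}\right\rangle=\mu_{-3}\,(u-s).$$
The ordinary first moment, of the kind used in Ref. [14], is $\langle\ell\rangle=\mu_1(u+s/3)$. Eliminating $u$ gives
$$S(\ell)=\frac34\left[\frac{\ell}{\mu_1}-\frac{(1,-3\mathbf n)}{\mu_{-3}E^3}\right],\qquad\langle S\rangle=s . \tag{17}$$
Here $\mu_1=47.4$ GeV and $\mu_{-3}=(35.6\ \text{GeV})^{-3}$. For the antitop the mean is $-\bar s$.

From now on we reach the two top frames by boosts from the $t\bar t$ frame, with axis 3 along the top direction. Let $\Gamma=m_{t\bar t}^2/(2m_t^2)-1$ and $M=\mathrm{diag}(1,1,\Gamma)$. Then $-s\cdot\bar s=\mathbf s\cdot M\bar{\mathbf s}$, and so
$$\langle S(\ell^+)\cdot S(\ell^-)\rangle=C_{11}+C_{22}+\Gamma\,C_{33}. \tag{18}$$
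Unlike the laboratory opening angle of the leptons, this observable has no spin-independent term.

**Known pairing.** If the partner of each lepton is known, consider the visible four-vector
$$\Delta=2m_t\left[\frac{\ell}{m_W^2+m_{b\ell}^2}-\frac{b}{m_t^2-m_W^2}\right]. \tag{19}$$
Each momentum is divided by its energy in the top frame. In that frame, therefore, $\Delta=(0,\hat{\boldsymbol\ell}-\hat{\mathbf b})$, although the frame itself is unknown. Energy ratios of the lepton and the $b$-jet are known polarimeters for boosted tops [15]. Equation (19) is a covariant analyser valid at any boost.

Let $\mathbf d$ be the unit vector along $\hat{\boldsymbol\ell}-\hat{\mathbf b}$. We have $\hat{\boldsymbol\ell}\cdot\mathbf d=\sin(\theta_{b\ell}/2)=\sqrt{z/\xi}$. Averaging Eq. (1) over $z$ and over rotations about $\mathbf d$ gives the density $(1+\kappa\,\mathbf s\cdot\mathbf d)/4\pi$, with
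$$\kappa=\frac6{1+2\rho}\int_0^1(1-z)\sqrt{z\xi}\,dz=0.817 . \tag{20}$$

## V. Forward-backward asymmetries

The asymmetries of Ref. [4] are the event averages of $\mathrm{sign}\,x_Y$. Replace the sign by a smooth monotonic odd function that agrees with it for $|x_Y|>\delta$. This changes an asymmetry by at most the fraction of events with $|x_Y|\le\delta$. The ratio of two sums of weights (15) then converges to the smoothed parton-level asymmetry in the chosen fiducial window. The process-dependent shifts caused by the fit and by cuts on the top decay products are absent.

Equation (19) provides a new asymmetry, which depends only on spin correlations:
$$A^\Delta_{FB}=\frac{N(\Delta\cdot\bar\Delta<0)-N(\Delta\cdot\bar\Delta>0)}{N(\Delta\cdot\bar\Delta<0)+N(\Delta\cdot\bar\Delta>0)} . \tag{21}$$
To evaluate it, note that $-\Delta\cdot\bar\Delta$ has the sign of $\bar{\mathbf d}\cdot M\mathbf d$. The joint density of the two directions, relative to the uniform one, is
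$$1+\kappa\,\mathbf B\cdot\mathbf d-\kappa\,\bar{\mathbf B}\cdot\bar{\mathbf d}-\kappa^2\,\mathbf d\cdot C\bar{\mathbf d}.$$
Only the last term is odd in both vectors. The uniform average of $\bar{\mathbf d}\,\mathrm{sign}(\bar{\mathbf d}\cdot M\mathbf d)$ over $\bar{\mathbf d}$ is $M\mathbf d/(2|M\mathbf d|)$. The off-diagonal entries of $C$ then cancel in the average over $\mathbf d$. At fixed $\Phi$ and without cuts on the decay products,
$$A^\Delta_{FB}=-\frac{\kappa^2}2\int_0^1dx\,\frac{\Gamma x^2\,C_{33}+\frac12(1-x^2)(C_{11}+C_{22})}{\sqrt{1+(\Gamma^2-1)x^2}} . \tag{22}$$
An ideal analysis with the true rest-frame lepton directions gives the same expression with $\kappa=1$. Discarding both neutrinos thus leaves a fraction $\kappa^2=0.668$ of the asymmetry, for every process and every $\Phi$.

| Spin state | Kinematics | $A^\Delta_{FB}$ |
|---|---|---|
| $C=0$ | any | $0$ |
| singlet | $\Gamma=1$ | $+0.334$ |
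| triplet | $\Gamma=1$ | $-0.111$ |
| equal helicities | $\Gamma\to\infty$ | $+0.167$ |
| opposite helicities | $\Gamma\to\infty$ | $-0.167$ |

*Table I. Values of Eq. (22) for reference spin states.*

The last two rows correspond to a chirality-flipping top line, as in $t\bar tH$, and to a chirality-conserving one. Biswas *et al.* [16] pointed out this contrast. They also found it much diluted in the inclusive samples, with equal helicities in 61% of signal events and about half of background events. We have not computed the inclusive values of $A^\Delta_{FB}$.

Cuts can be applied without generating a spurious asymmetry. Consider the map
$$(\ell,b)\to(\tau b,\ \ell/\tau),\qquad\tau=\frac{m_W^2+m_{b\ell}^2}{m_t^2-m_W^2}. \tag{23}$$
In the top frame it exchanges the two directions at fixed energies, so it is the rotation by $\pi$ about their bisector. It preserves $z$ and $d\mu$, and it reverses $\Delta$.

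Accept an event only if it passes the cuts together with its three images, obtained by applying Eq. (23) to either top or to both. Every term of Eq. (3) other than the $C$ term is invariant under at least one of the two maps, and so cancels in the numerator of Eq. (21). Hence $A^\Delta_{FB}=0$ whenever $C=0$, for any production kinematics and any lepton and jet cuts. Rotated copies of events are also used in Ref. [7], but the rotation (23) does not need the top momentum.

## VI. Conclusions

The accepted leptons and unordered $b$-jets of dileptonic $t\bar tH$ and $t\bar tb\bar b$ events determine the complete fiducial production density matrix. The weights (15) recover the angular distributions of Ref. [4] for top decay products, and all spin correlations, without a production model, a neutrino solution or a choice of jet assignment. They are exact under jet cuts and have arbitrarily small bias under lepton cuts. Equations (18) and (22) give closed-form observables for the spin correlations, to which the earlier variables are insensitive at parton level.

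These results are analytic, and no simulation was performed. Finite widths, the $b$ mass, radiation in the top decays, hadronisation and mistagging lie outside the assumptions. The gain is the removal of reconstruction bias and of production-model dependence. We do not claim a higher signal significance than a classifier trained on a correct model. The weights (11) oscillate and may need large samples, and minimising their variance over $\chi$ and $\omega$ remains to be done.
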